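\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\calp{\mathcal{P}}
\def\calm{\mathcal{M}}
\def\calt{\mathcal{T}}
\def\cs{\mathbin{\#}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Cables and primary decompositions of knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston showed that a strong form of primary decomposition fails in the smooth concordance group of topologically slice knots: a factorization of the Alexander polynomial into coprime Alexander polynomials need not be realized by any connected sum in the concordance class. His proof ends with a computer calculation of Heegaard Floer correction terms. We give a short proof in which no correction term has to be evaluated.

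The example is the $(2,pq)$--cable of the Whitehead double of the trefoil, summed with the mirror image of the $(2,pq)$--torus knot. The argument works for every pair of distinct odd primes $p$ and $q$, and for every nonzero multiple of the knot.
\end{abstract}

\maketitle

\section{Introduction}

The difference between smooth and topological knot concordance is measured by $\calt$, the smooth concordance group of topologically slice knots. By Freedman's theorem~\cite{FQ}, it contains the subgroup $\calt^1$ generated by knots with trivial Alexander polynomial. Hedden, Livingston and Ruberman~\cite{HLR} showed that $\calt_\Delta=\calt/\calt^1$ has infinite rank. Levine's rational algebraic concordance group is a direct sum of pieces indexed by irreducible polynomials~\cite{Lev}, and Cha~\cite{Cha} asked to what extent $\calt_\Delta$ decomposes in the same way.

We use the notation of~\cite{Liv}, and regard polynomials as defined up to multiplication by $\pm t^k$. Let $\calp$ be the set of products $g(t)g(t^{-1})$, where $g\in\Z[t]$ is irreducible and $g(1)=1$. For $\calp_0\subset\calp$, the topologically slice knots whose Alexander polynomials are (possibly empty) products of members of $\calp_0$ generate a subgroup $\calt^{\calp_0}\subset\calt$. Put $\calt^{\calp_0}_\Delta=\calt^{\calp_0}/\calt^1$, and write $\calt^f$ and $\calt^f_\Delta$ when $\calp_0=\{f\}$. Cha's {\it strong existence} property would imply that $\bigoplus_{f\in\calp_0}\calt^f_\Delta\to\calt^{\calp_0}_\Delta$ is always onto. The main theorem of Livingston~\cite{Liv} says that it fails to be onto for some set of three polynomials. We prove that theorem in the following form, where $\phi_k$ is the $k$th cyclotomic polynomial.

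\begin{theorem}\label{thm:main}
Let $p$ and $q$ be distinct odd primes, and let $f_1=\phi_{2p}^2$, $f_2=\phi_{2q}^2$ and $f_3=\phi_{2pq}^2$. Then $\calp_0=\{f_1,f_2,f_3\}$ is a subset of $\calp$, and the natural homomorphism
$$\calt^{f_1}_\Delta\oplus\calt^{f_2}_\Delta\oplus\calt^{f_3}_\Delta\to\calt^{\calp_0}_\Delta$$
is not surjective. In fact, its cokernel has an element of infinite order.
\end{theorem}

The same knot gives Livingston's two-factor statement, in which the summands are not required to be topologically slice.

\begin{theorem}\label{thm:two}
The polynomials $g_1=\phi_{2p}$ and $g_2=\phi_{2q}\phi_{2pq}$ are coprime Alexander polynomials. Some topologically slice knot with Alexander polynomial $g_1^2g_2^2$ is concordant to no sum $L_1\cs L_2$ in which each $\Delta_{L_i}$ is a power of $g_i$.
\end{theorem}

Livingston proved nonsurjectivity and Theorem~\ref{thm:two} for $\{p,q\}=\{3,5\}$. The 2--fold branched cover of his knot is $225$--surgery on $T_{14,15}\cs 22D$, where $D$ is the Whitehead double of the trefoil. He describes the knot Floer complex of this sum up to acyclic summands, and then obtains a table of correction terms by computer from its 345 generators of grading zero. Our example leads instead to a comparison of $pq$--surgery on a genus two knot with $pq$--surgery on the unknot. Their correction terms differ in only three Spin$^c$--structures, and only the sign of the difference matters. Apart from general properties of Heegaard Floer invariants, the one Floer-theoretic input is $\tau(D)=1$.

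Several ingredients come from earlier work. As in~\cite{Liv}, we pass to 2--fold branched covers and use the expression $d(a+b)-d(a)-d(b)+d(0)$, which Kim and Livingston~\cite{KL} introduced as an obstruction to splitting. They also observed that a metabolizer projects onto an orthogonal summand of square-free order, used the sign of this expression for lens spaces to find elements of infinite order, and showed that $S^3_{15}(T_{3,5}\cs D)$ splits topologically but not smoothly. Summing correction terms over subgroups is an idea of Grigsby, Ruberman and Strle~\cite{GRS}. Subtracting a torus knot from a cable is a standard way to build topologically slice knots (see, for example,~\cite{KKP}), and branched covers of 2--cables were applied to concordance in~\cite{HKL}. What is added here is the use of these knots for this problem, together with an averaged obstruction in which the contribution of the lens space cancels.

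\section{The example and its branched cover}\label{sec:example}

Concordance and sliceness are smooth unless we say otherwise. For a knot $J$, let $J^r$ be its reverse, $-J$ its reversed mirror image, and $M(J)$ its 2--fold branched cover. The order of $H_1(M(J))$ is the odd integer $\det J=|\Delta_J(-1)|$. We have $M(-J)=-M(J)$ and $M(J\cs J')=M(J)\cs M(J')$.

For odd $n>0$, the cable $J_{2,n}$ is the curve on the boundary of a tubular neighborhood of $J$ that represents two Seifert longitudes plus $n$ meridians. For the unknot $U$ it is the torus knot $T_{2,n}$. Let $D$ be the positively clasped untwisted Whitehead double of the right-handed trefoil; it has genus one and $\Delta_D=1$. Fix distinct odd primes $p$ and $q$, and define
$$K_{pq}=D_{2,pq}\cs -T_{2,pq}.$$

\begin{lemma}\label{lem:slice}
The knot $K_{pq}$ is topologically slice.
\end{lemma}

\begin{proof}
Since $\Delta_D=1$, there is a locally flat concordance from $D$ to $U$, and it has a normal bundle~\cite[Sections 11.7 and 9.3]{FQ}. Cabling inside that bundle gives a locally flat concordance from $D_{2,pq}$ to $T_{2,pq}$.
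\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:cover}
For every knot $J$ and odd $n>0$, $M(J_{2,n})=S^3_n(J\cs J^r)$. In particular, $M(T_{2,n})=S^3_n(U)$.
\end{lemma}

\begin{proof}
The cable bounds a M\"obius band with core $J$. View this surface as a disk with one band attached, tied in the knot $J$ and carrying $n$ half-twists relative to the Seifert framing. Push its interior into $B^4$. By the construction of Akbulut and Kirby~\cite{AK}, the 2--fold cover of $B^4$ branched over such a surface is $B^4$ with a single 2--handle. The attaching circle is the union of two copies of the knotted core arc of the band, which is $J\cs J^r$, and the framing is the number of half-twists, $n=\lk(J,J_{2,n})$. Now take the boundary.
\end{proof}

\section{An obstruction from averaged $d$--invariants}\label{sec:obstruction}

Let $M$ be a $\Z_2$--homology three-sphere. For $x\in H_1(M)$, write $d(M,x)$ for the correction term of the Spin$^c$--structure obtained by adding the Poincar\'e dual of $x$ to the unique Spin--structure. We need two standard facts.

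\begin{itemize}
\item[(D1)] $d(M\cs M',(x,x'))=d(M,x)+d(M',x')$ and $d(-M,x)=-d(M,x)$. See~\cite{OSd}.
\item[(D2)] If $J$ is slice, there is a subgroup $\calm\subset H_1(M(J))$ such that $\calm=\calm^\perp$ with respect to the linking form and $d(M(J),x)=0$ for all $x\in\calm$. It is the kernel of the map to the first homology of the 2--fold cover of $B^4$ branched over a slice disk. See~\cite{CG,OSd} and~\cite[Theorem 1.1]{GRS}.
\end{itemize}

For a subgroup $A\subset H_1(M)$, with $p$--primary part $A_{(p)}$ and $q$--primary part $A_{(q)}$, define $\theta(M,A)$ to be the average of
\begin{equation}\label{eq:mixed}
d(M,a+b)-d(M,a)-d(M,b)+d(M,0)
\end{equation}
over all $(a,b)\in A_{(p)}\times A_{(q)}$. Note that \eqref{eq:mixed} vanishes whenever $a=0$ or $b=0$. Set $\theta(M)=\theta(M,H_1(M))$. By (D1), $\theta(-M)=-\theta(M)$.

\begin{theorem}\label{thm:obstruction}
Suppose that $J_1\cs\cdots\cs J_k$ is slice, and that each $\det J_i$ is either equal to $pq$ or not divisible by $pq$. Then
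$$\sum_{i\,:\,\det J_i=pq}\theta(M(J_i))=0.$$
\end{theorem}

\begin{proof}
Let $M_i=M(J_i)$ and $M=M_1\cs\cdots\cs M_k$, so that $H_1(M)$ is the orthogonal direct sum of the groups $H_1(M_i)$. Take $\calm\subset H_1(M)$ as in (D2), and let $A_i$ be its projection to $H_1(M_i)$. The induced map $\calm_{(p)}\times\calm_{(q)}\to (A_i)_{(p)}\times(A_i)_{(q)}$ is a surjective homomorphism. Its fibers all have the same size, so it preserves averages. Hence (D2) and (D1) give
$$0=\theta(M,\calm)=\sum_{i=1}^k\theta(M_i,A_i).$$

If $pq$ does not divide $\det J_i$, then $(A_i)_{(p)}$ or $(A_i)_{(q)}$ is trivial, and so $\theta(M_i,A_i)=0$.

If $\det J_i=pq$, then $H_1(M_i)\cong\Z_{pq}$, and its nonsingular linking form is $(x,y)\mapsto cxy/pq\in\Q/\Z$ for some $c$ prime to $pq$. Suppose $x\in H_1(M_i)$ is orthogonal to $A_i$. Viewed in $H_1(M)$, it lies in $\calm^\perp=\calm$, so it is orthogonal to itself. Thus $pq$ divides $x^2$, and $x=0$ in $\Z_{pq}$. It follows that $A_i=H_1(M_i)$, and so $\theta(M_i,A_i)=\theta(M_i)$.
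\end{proof}

\section{The Alexander polynomial of $K_{pq}$}\label{sec:alex}

\begin{lemma}\label{lem:alex}
We have $\Delta_{K_{pq}}=(\phi_{2p}\phi_{2q}\phi_{2pq})^2$. The polynomials $\phi_{2p}$, $\phi_{2q}$ and $\phi_{2pq}$ all take the value $1$ at $t=1$. At $t=-1$ they take the values $p$, $q$ and $1$, respectively.
\end{lemma}

\begin{proof}
For odd $n$, let $h_n=\Delta_{T_{2,n}}=1-t+\cdots+t^{n-1}$. Its roots are simple, and are the negatives of the $n$th roots of unity other than $1$. Therefore
$$h_p=\phi_{2p},\qquad h_q=\phi_{2q},\qquad h_{pq}=\phi_{2p}\phi_{2q}\phi_{2pq}.$$
The stated values follow from $h_n(1)=1$ and $h_n(-1)=n$. Seifert's satellite formula~\cite{Sei} gives $\Delta_{D_{2,pq}}(t)=\Delta_D(t^2)h_{pq}(t)=h_{pq}(t)$, so $\Delta_{K_{pq}}=h_{pq}^2$.
\end{proof}

\section{Comparing two surgeries; the proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:proof}

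Knot Floer homology assigns to each knot $J$ a sequence of integers $V_0(J)\ge V_1(J)\ge\cdots\ge0$ with the following properties.

\begin{itemize}
\item[(V1)] (Ni--Wu~\cite[Proposition 1.6]{NW}.) For odd $n>0$, identify $H_1(S^3_n(J))$ with $\Z_n$ by sending a meridian to $1$. Then, for $|i|<n/2$,
$$d(S^3_n(J),i)=d(S^3_n(U),i)-2V_{|i|}(J).$$
\item[(V2)] (Hom--Wu~\cite[Section 2]{HW}.) The least $k$ with $V_k(J)=0$, denoted $\nu^+(J)$, satisfies $\tau(J)\le\nu^+(J)\le g_4(J)$, where $g_4$ is the four-ball genus.
\end{itemize}

In the usual statement of (V1), the label $i$ denotes the restriction of a Spin$^c$--structure on the trace of the surgery whose Chern class evaluates to $2i-n$ modulo $2n$ on a capped-off Seifert surface~\cite{OSint}. Conjugation sends $i$ to $-i$, and increasing $i$ by one adds the dual of a meridian. So $0$ is the Spin--structure, and the labels agree with those of Section~\ref{sec:obstruction}.

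\begin{lemma}\label{lem:compare}
$\theta(M(T_{2,pq}))>\theta(M(D_{2,pq}))$.
\end{lemma}

\begin{proof}
Let $J=D\cs D^r$, a knot of genus two. We have $\tau(D)=1$ by~\cite{Hed}, and $\tau$ is additive and unchanged by reversal~\cite{OStau}. Thus $\tau(J)=2$, and (V2) gives $\nu^+(J)=2$. By (V1), the function
$$v(x)=d(S^3_{pq}(U),x)-d(S^3_{pq}(J),x),\qquad x\in\Z_{pq},$$
is positive at $0$ and $\pm1$, and is zero elsewhere.

By Lemma~\ref{lem:cover}, the difference $\theta(M(T_{2,pq}))-\theta(M(D_{2,pq}))$ is the average of
$$v(a+b)-v(a)-v(b)+v(0)$$
over $(a,b)\in(\Z_{pq})_{(p)}\times(\Z_{pq})_{(q)}$. The terms with $a=0$ or $b=0$ vanish. In each of the other $(p-1)(q-1)$ terms, $a$ has order $p$ and $b$ has order $q$, so neither is $0$ or $\pm1$. Such a term equals $v(a+b)+v(0)$, which is positive.
\end{proof}

\begin{theorem}\label{thm:det}
No nonzero multiple of $K_{pq}$ lies in the subgroup of the concordance group generated by knots whose determinants are not divisible by $pq$.
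\end{theorem}

\begin{proof}
Otherwise, for some $m>0$ and some knots $L_1,\dots,L_k$ with determinants not divisible by $pq$, the knot
$$mD_{2,pq}\cs m(-T_{2,pq})\cs L_1\cs\cdots\cs L_k$$
is slice. Each of the first $2m$ summands has determinant $pq$. Theorem~\ref{thm:obstruction} gives
$$m\big(\theta(M(D_{2,pq}))-\theta(M(T_{2,pq}))\big)=0,$$
contrary to Lemma~\ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three cyclotomic polynomials are irreducible and symmetric, and they take the value $1$ at $t=1$. Hence $\calp_0\subset\calp$. By Lemmas~\ref{lem:slice} and~\ref{lem:alex}, $K_{pq}\in\calt^{\calp_0}$. If the class of $mK_{pq}$ is in the image of the homomorphism, then
$$mK_{pq}\in\calt^{f_1}+\calt^{f_2}+\calt^{f_3}+\calt^1.$$
By Lemma~\ref{lem:alex}, this group is generated by knots whose determinants are powers of $p$, powers of $q$, or $1$. Theorem~\ref{thm:det} forces $m=0$.
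\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The $g_i$ have no irreducible factor in common. Each is symmetric with $g_i(1)=1$, and so is an Alexander polynomial. The knot $K_{pq}$ is topologically slice and has Alexander polynomial $g_1^2g_2^2$. If each $\Delta_{L_i}$ is a power of $g_i$, then $\det L_1$ is a power of $p$ and $\det L_2$ is a power of $q$. By Theorem~\ref{thm:det}, $K_{pq}$ is not concordant to $L_1\cs L_2$.
\end{proof}

\subsection{Infinite sets of polynomials}
Livingston~\cite[Section 5.1]{Liv} expected nonsurjectivity for certain infinite sets of cyclotomic polynomials; what was missing was a general computation of the correction terms. Theorem~\ref{thm:det} confirms this expectation.

\begin{corollary}
Let $S$ be an infinite set of unordered pairs of distinct odd primes, and let
$$\calp_0=\bigcup_{\{p,q\}\in S}\{\phi_{2p}^2,\ \phi_{2q}^2,\ \phi_{2pq}^2\}.$$
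Then the cokernel of $\bigoplus_{f\in\calp_0}\calt^f_\Delta\to\calt^{\calp_0}_\Delta$ has infinite rank.
\end{corollary}

\begin{proof}
Consider a linear relation in the cokernel among the knots $K_{pq}$ with $\{p,q\}\in S$, and fix one pair $\{p,q\}$. For any other pair, $\det K_{p'q'}=(p'q')^2$ is not divisible by $pq$. Each $\calt^f$ with $f\in\calp_0$ is generated by knots whose determinant is $1$ or a prime power. By Theorem~\ref{thm:det}, the coefficient of $K_{pq}$ is zero.
\end{proof}

Like the argument of~\cite{Liv}, this one does not decide whether the full map $\bigoplus_{f\in\calp}\calt^f_\Delta\to\calt_\Delta$ is onto, because $\calp$ contains polynomials $f$ for which $pq$ divides $f(-1)$.

\end{document}
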